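# Conservation laws and level crossings of spins coupled to an optical cavity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spins that interact through one cavity mode realize an all-to-all XXZ model with separable couplings. The model is integrable at anisotropy $\Delta=0$ and $\Delta=1$, and numerical work has suggested that for spin 1/2 it remains integrable at every $\Delta$. We prove that for every $\Delta\neq0,1$, every spin size and almost all couplings, any conserved quantity made of terms on at most $N/27$ of the $N$ spins is a polynomial in the energy and magnetization. For spin 1/2 we also treat charges with arbitrary many-body tails. Those that depend polynomially on the model parameters reduce to polynomials in the Hamiltonian within each symmetry sector. For almost all couplings, all level crossings in a sector at $\Delta\ne0,\pm1$ are avoided. Finally, we construct extensively many slow bilinear operators that exist whether or not the model is integrable.

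## I. Introduction

Cavity-mediated interactions offer a setting in which integrability and chaos can be studied without spatial locality. A single mode couples to one weighted collective spin, which leads to the Hamiltonian

$$
H=F_x^2+F_y^2+\Delta F_z^2,\qquad \mathbf F=\sum_{i=1}^N J_i\mathbf S_i. \tag{1}
$$

The $\mathbf S_i$ have spin $S$, and the $J_i$ are inhomogeneous couplings. We omit the conventional prefactor $1/(S\sqrt N)$ until Section V.

Bentsen *et al.* [1] proposed a phase diagram for this model. On the lines $\Delta=0,1$ there are extensively many bilinear charges of Gaudin type [1–4]. Elsewhere their classical simulations found chaos. For $S=1/2$, however, they observed slow bilinear operators with long-time plateaus, together with apparent level crossings. They interpreted these as a new regime, called integrable\*, whose charges are bilinears dressed by many-body tails. They asked whether these charges can be constructed explicitly from the couplings.

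To our knowledge, this question has remained open. Related central spin models have been studied at their integrable points [5], and numerically away from them [6,7]. Proofs of non-integrability began with Shiraishi [8] and now cover many lattice models [9–11]. We borrow their first step, which is to examine the terms of largest support. Their later steps use the spatial boundary of an operator, which model (1) lacks. We also draw on the known link between parameter-dependent charges and level crossings [12,13], and on Poincaré's idea of testing conservation laws at resonances [14].

Section II states our results. Section III classifies the few-body charges for all $S$. Section IV treats charges of arbitrary support and level crossings for $S=1/2$. Section V constructs the slow operators, and Section VI discusses the implications. Two auxiliary lemmas are proved in the Supplementary Material.

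## II. Overview of the phase diagram

An operator is *$k$-body* if it is a sum of terms, each acting on at most $k$ sites. For classical spins ($S=\infty$), the terms are smooth functions of at most $k$ unit vectors. "Almost every" refers to Lebesgue measure, and "generic" means outside a proper algebraic subset.

**Theorem 1.** *Let $\Delta\notin\{0,1\}$, $S\in\{\frac12,1,\dots,\infty\}$ and $N\ge27k$. For almost every $J$, each $k$-body integral of motion of (1) is a linear combination of the products $H^p(S^z_{\rm tot})^r$ with $2p+r\le k$.*

The two Gaudin lines are therefore the only lines of the $(\Delta,S)$ plane with nontrivial few-body charges. The theorem also holds if arbitrary single-site terms commuting with $S^z_i$ are added to $H$.

The charges proposed in Ref. [1] may have tails on all $N$ spins, so our second result does not restrict the support. A *sector* is an eigenspace of $S^z_{\rm tot}$, with the zero-magnetization space split further by the parity $\prod_i\sigma_i^x$.

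**Theorem 2.** *Let $S=1/2$, with $N$ arbitrary, and fix a sector.*

*(a) For almost every $J$, the spectrum of $H$ in the sector is nondegenerate for all real $\Delta\notin\{0,\pm1\}$ simultaneously.*

*(b) Let $I(J,\Delta)$ be an operator on the sector that commutes with $H$. Suppose its entries are polynomials in $(J,\Delta)$, of degree at most $r$ in $J$. Then*

$$
I=\sum_{0\le p\le r/2}c_p(J,\Delta)\,H^p, \tag{2}
$$

*where the $c_p$ are polynomials in $J$, $\Delta$ and $1/[\Delta(\Delta^2-1)]$. The same conclusion holds at fixed $\Delta$ for operators polynomial in $J$, except at finitely many algebraic values of $\Delta$, which may depend on $N$.*

Part (a) shows that the crossings reported in Ref. [1] for $0<\Delta<1$ are avoided crossings. Part (b) covers rational charges as well, after their denominators are cleared. The Gaudin charges then have degree $O(N)$. In contrast, (2) shows that spanning the conserved operators of a $d$-dimensional sector requires degree at least $2(d-1)$, which is exponential in $N$ for the largest sectors.

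Slow operators exist nonetheless. Let $\langle\cdot\rangle$ be the normalized trace, let $J_{\rm rms}^2=N^{-1}\sum_iJ_i^2$, and define the orthonormal bilinears

$$
O_{ij}=\frac{\sqrt3\,\mathbf S_i\cdot\mathbf S_j}{S(S+1)}.
$$

**Theorem 3.** *For all $N$, $S$, $\Delta$ and $J$, evolution with $H/(S\sqrt N)$ gives*

$$
\langle O_{ij}(t)O_{ij}\rangle\ge1-\tfrac83(2+|\Delta|)^2J_{\rm rms}^2(J_i-J_j)^2t^2. \tag{3}
$$

## III. Few-body integrals of motion at $\Delta\neq0,1$

The idea is to couple some spins much more strongly than the others. These fast spins follow the cavity field and screen it, which renormalizes the anisotropy felt by the remaining spins. A few-body charge must then survive a whole family of anisotropies.

### A. The conservation law at largest support

Under rotations, the operators on one site split as $\mathbb C\oplus W$, where $W=V_1\oplus\dots\oplus V_{2S}$ and $V_\ell$ has spin $\ell$. We identify $V_\ell$ with the homogeneous harmonic polynomials of degree $\ell$ in a vector $\mathbf s_i$, which stands for $J_i\mathbf S_i$. Consider the commutative algebra

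$$
\mathcal A=\bigotimes_i(\mathbb C\oplus W_i),\qquad W_iW_i=0,
$$

graded by the number of occupied sites. The *symbol* of a $k$-body operator is its component that is traceless on exactly $k$ sites. It lies in $\mathcal A_k$, and the symbol of a product is the product of the symbols.

In this section we write $\mathbf F=\sum_i\mathbf s_i$, $A={\rm diag}(1,1,\Delta)$ and $\mathbf h=A\mathbf F$. The symbols of $H$ and $S^z_{\rm tot}$ are

$$
\eta=\mathbf F\cdot A\mathbf F,\qquad \zeta=\sum_i s_i^z/J_i.
$$

The commutator of $H$ with a $k$-body operator reaches $k+1$ sites only when one factor of $\mathbf F$ occupies a new site and the other is commuted with the operator. Single-site terms never contribute. The symbol $Q$ of a conserved operator therefore satisfies $DQ=0$, where

$$
D=\sum_iJ_iD_i,\qquad D_i=\mathbf h\cdot\boldsymbol\ell_i,\qquad \boldsymbol\ell_i=\mathbf s_i\times\nabla_i. \tag{4}
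$$

Each $D_i$ is a derivation, with $D_i\mathbf s_i=\mathbf h\times\mathbf s_i$ and $D_i\eta=0$. Poisson brackets give the same equation for classical spins. Since $D$ commutes with any cutoff on $\ell$, we may keep $W$ finite-dimensional in that case too.

Let $k\geq1$, and let $\kappa$ be the minimum over $J$ of the dimension of $\ker D$ on $\mathcal A_k$. As $D$ is linear in $J$, this minimum is attained generically. We will prove

$$
\kappa\le\lfloor k/2\rfloor+1. \tag{5}
$$

The elements $\eta^p\zeta^{k-2p}$ lie in the kernel. They are independent, since the largest number of transverse factors in each is exactly $2p$. By (5) they span the kernel for generic $J$. Subtracting a polynomial in $H$ and $S^z_{\rm tot}$ thus turns a conserved $k$-body operator into a $(k-1)$-body one, and Theorem 1 follows by induction.

Call the sites $1,\dots,3k$ *fast*, and let $R$ contain the remaining sites, so that $|R|\ge24k$. A subscript $R$ denotes restriction to these sites. Define

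$$
\mathbf C=\sum_{i\in R}J_i\mathbf s_i,\qquad \mathbf L=\sum_{i\in R}J_i\boldsymbol\ell_i,\qquad D_0=\mathbf h_R\cdot\mathbf L,\qquad q=\mathbf h_R\cdot\mathbf h_R.
$$

**Lemma 1.** *For generic couplings in $R$, there is a graded subspace $U\subset\mathcal A_R$ such that multiplication $\mathbb C[\mathbf F_R,\mathbf C]\otimes U\to\mathcal A_R$ is bijective in degrees up to $2k$.*

The proof is in Section S1. We fix such couplings, chosen also to be linearly independent over $\mathbb Q$. Since $\Delta\ne0$, the six components of $\mathbf h_R$ and $\mathbf C$ behave as independent variables through degree $2k$. In particular, nonzero homogeneous polynomials in them can be cancelled from equations of those degrees.

**Lemma 2.** *Let $g\in\mathcal A_R$ be homogeneous of degree at most $k-2$, and let $c>0$. If $qD_0g+c\,gD_0q=0$, then $g=0$.*

*Proof.* From $D_0\mathbf h_R=A(\mathbf h_R\times\mathbf C)$ we obtain

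$$
D_0q=2(\Delta-1)\,h_R^z\,(\mathbf h_R\times\mathbf C)^z.
$$

The polynomial $q$ is irreducible, and it does not divide $D_0q$ because $\Delta\neq1$. If $g\ne0$, write $g=q^jg_1$ with $j$ maximal. Cancelling $q^j$ gives

$$
(j+c)\,g_1D_0q=-qD_0g_1.
$$

Expanding in a basis of $U$ shows that $q$ divides $g_1$, a contradiction. ∎

### B. Eliminating the fast spins

We first define maps that align the first $m$ spins with the self-consistent field. For $i\le m$, introduce commuting variables $\mu_{i\ell}$ with $\mu_{i\ell}\mu_{i\ell'}=0$, and set

$$
\mu=\sum_{i\le m}\mu_{i1},\qquad \bar{\mathbf h}=(1-\mu A)^{-1}A\sum_{j>m}\mathbf s_j.
$$

The inverse is a finite series, since $\mu$ is nilpotent. Let $\pi_m$ be the algebra homomorphism that fixes the sites $j>m$ and acts on the others by

$$
w(\mathbf s_i)\mapsto\mu_{i\ell}\,w(\bar{\mathbf h}),\qquad w\in V_\ell.
$$

Then $\pi_m\mathbf h=\bar{\mathbf h}$. Since $\bar{\mathbf h}\times\bar{\mathbf h}=0$, we have $\pi_mD_i=0$ for $i\le m$. We abbreviate $\pi=\pi_{3k}$.

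Now put $J_i=t^{3k+1-i}$ on the fast sites. For each $t$, choose a $\kappa$-dimensional subspace of $\ker D$. Along a subsequence $t\to\infty$, these subspaces converge to a $\kappa$-dimensional space $K$. Apply $\pi_{i-1}$ or $\pi$ to the conservation law and keep the leading power of $t$. Every $Q\in K$ then satisfies

$$
\pi_{i-1}D_iQ=0\quad(1\le i\le3k), \tag{6}
$$

$$
\pi(\mathbf h\cdot\mathbf LQ)=0. \tag{7}
$$

We claim that $Q$ depends on the fast spins only through the energy:

$$
Q=\sum_{p\le k/2}f_p\,(\eta-\eta_R)^p,\qquad f_p\in\mathcal A_R. \tag{8}
$$

Take $f_0$ to be the part of $Q$ with no fast site. Suppose $f_0,\dots,f_{p-1}$ have been found. Let $\widetilde Q$ be the corresponding partial sum, so that $Q'=Q-\widetilde Q$ has no term with fewer than $p$ fast sites. Since $D_i\widetilde Q=0$ for every fast $i$, the remainder $Q'$ obeys (6).

Choose fast sites $X=\{i_1<\dots<i_p\}$ and multipole orders $\ell_1,\dots,\ell_p$. Let $Q_X$ be the corresponding component of $Q'$. Set all other fast variables to zero. Because $Q_X$ already occupies every remaining fast site, both $\mathbf h$ and $\bar{\mathbf h}$ reduce to $\mathbf h_R$. Equation (6) for $i=i_a$ becomes

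$$
\mathbf h_R\cdot\boldsymbol\ell_{i_a}Q_X=0\quad\text{at}\quad \mathbf s_{i_1}=\dots=\mathbf s_{i_{a-1}}=\mathbf h_R. \tag{9}
$$

Let $Z_\ell(\mathbf h,\mathbf s)$ be the zonal harmonic, which is symmetric in its arguments. We normalize it by $Z_\ell(\mathbf h,\mathbf h)=(\mathbf h\cdot\mathbf h)^\ell$. For generic $\mathbf h$, it spans the kernel of $\mathbf h\cdot\boldsymbol\ell$ in $V_\ell$, and it is nonzero for every complex $\mathbf h\neq0$. Hence any solution that is polynomial in $\mathbf h$ is a polynomial multiple of $Z_\ell$.

Solving (9) for $a=1,\dots,p$ in turn, and cancelling powers of $q$, gives

$$
Q_X=g_X\prod_{a=1}^pZ_{\ell_a}(\mathbf h_R,\mathbf s_{i_a}).
$$

Here $g_X\in\mathcal A_R$ has degree $k-p-\nu$, with $\nu=\sum_a\ell_a$, and it vanishes if that number is negative. All equations used have degree at most $2(k-p)+1$, so Lemma 1 applies.

Next take the coefficient of $\prod_a\mu_{i_a\ell_a}$ in (7). By the symmetry of $Z_\ell$, the contribution of $Q'$ is

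$$
q^{\nu-1}\left(qD_0g_X+\tfrac\nu2\,g_XD_0q\right). \tag{10}
$$

The partial sum $\widetilde Q$ is symmetric in the fast sites and contains only their $\ell=1$ components. There are two cases.

- If some $\ell_a\ge2$, then $\widetilde Q$ contributes nothing. Lemma 2 gives $g_X=0$.
- If all $\ell_a=1$, then the contribution of $\widetilde Q$ does not depend on $X$. Lemma 2, applied to $g_X-g_{X'}$, shows that all $g_X$ equal a common $g$.

The terms of $Q'$ with $p$ fast sites therefore sum to $g\,(\mathbf h_R\cdot\mathbf B)^p/p!$, where $\mathbf B=\sum_{i\le3k}\mathbf s_i$. Since

$$
\eta-\eta_R=2\mathbf h_R\cdot\mathbf B+\mathbf B\cdot A\mathbf B,
$$

the choice $f_p=g/(2^pp!)$ removes them. Continuing to $p=k$, with $g=0$ whenever $2p>k$, proves (8).

### C. Screening of the anisotropy

Rewrite (8) as $Q=\sum_{p\le P}e_p\eta^p$, where $P\le k/2$ and $e_p\in\mathcal A_R$ has degree $k-2p$. Below, $\mathbf F$ means $\mathbf F_R$, and $\perp$ denotes the $x,y$ components. Since $D_i\eta=0$, Eq. (7) reads

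$$
\sum_{p\le P}\left[\frac{F_\perp^2}{(1-\mu)^2}+\frac{\Delta F_z^2}{(1-\Delta\mu)^2}\right]^p\left[\frac{\mathbf F_\perp\cdot\mathbf L_\perp}{1-\mu}+\frac{\Delta F_zL_z}{1-\Delta\mu}\right]e_p=0. \tag{11}
$$

After multiplication by $[(1-\mu)(1-\Delta\mu)]^{2P+1}$, the left side is a polynomial in $\mu$ of degree at most $4P+1\le3k$. The powers $\mu^0,\dots,\mu^{3k}$ are independent. Thus (11) holds as an identity of rational functions of $\mu$.

The poles at $\mu=1$ and $\mu=1/\Delta$ are distinct. Their leading coefficients give

$$
(F_\perp^2)^P\,\mathbf F_\perp\cdot\mathbf L_\perp e_P=0,\qquad F_z^{2P+1}L_ze_P=0.
$$

Lemma 1 lets us cancel the prefactors, so the term $p=P$ drops out of (11). Descending in $p$, we find that every $e=e_p$ satisfies

$$
L_ze=0,\qquad \mathbf F_\perp\cdot\mathbf L_\perp e=0. \tag{12}
$$

Because the couplings are rationally independent, the first equation forces zero azimuthal weight on each site. The operator in the second equation changes the weight of an occupied site by $\pm1$ and places an opposite-weight vector of $V_1$ on an empty site. A resulting term in which a multipole $\ell\ge2$ has nonzero weight has only one possible origin. It cannot cancel, so $e$ contains no such multipoles.

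We are left with $e=\sum_Yc_Y\prod_{i\in Y}s_i^z$. The coefficient of $s_j^xs_i^y\prod_{l\in Y}s_l^z$ in the second equation gives

$$
J_ic_{Y\cup i}=J_jc_{Y\cup j}.
$$

Hence $c_Y\prod_{i\in Y}J_i$ is constant, and $e_p\propto\zeta_R^{k-2p}$. The space $K$ lies in the span of the elements $\eta^p\zeta_R^{k-2p}$. This proves (5) and Theorem 1. ∎

## IV. Integrability\* for $S=1/2$

We now allow complex parameters and work in a sector of dimension $d$ and magnetization $M$. Call a parameter point *degenerate* if some eigenvalue has two independent eigenvectors. Equivalently, $1,H,\dots,H^{d-1}$ are linearly dependent, so the degenerate points form an algebraic set. We will show that, for $\Delta\notin\{0,\pm1\}$, it has codimension at least two.

### A. Resonances in the Ising limit

Put $\varepsilon=1/\Delta$. Up to a scalar shift,

$$
H/\Delta=F_z^2+\varepsilon\sum_{i\ne j}J_iJ_jS_i^+S_j^-. \tag{13}
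$$

At $\varepsilon=0$, a configuration $\sigma\in\{\pm\frac12\}^N$ has energy $m_\sigma^2$, where $m_\sigma=\sigma\cdot J$. Two levels meet on a hyperplane $(\sigma-\sigma')\cdot J=0$, which we call type $+$, or $(\sigma+\sigma')\cdot J=0$, which we call type $-$.

**Lemma 3.** *Let $J^0$ be a generic point of such a hyperplane $\Pi$. Some neighbourhood of $(J^0,0)$ contains no degenerate point with $\varepsilon\ne0$.*

*Proof.* First let $M\ne0$. The entries of $\sigma-\sigma'$ sum to zero, while those of $\sigma+\sigma'$ sum to $2M$. Thus $\Pi$ has only one type. For type $-$, it determines $\sigma+\sigma'$. For type $+$, it determines $\sigma-\sigma'$ up to a sign, which is fixed by $\sigma$. Levels at $J^0$ therefore meet at most in pairs.

Consider such a pair, differing on $2n$ sites. Eliminate all other configurations by a Schur complement. This gives a $2\times2$ matrix, analytic in $J$, $\varepsilon$ and the energy near the resonance. Two independent eigenvectors require this entire matrix to vanish.

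At least $n$ exchanges are needed to connect the pair. The off-diagonal entry is therefore $\varepsilon^n$ times an analytic function, whose value at the resonance is

$$
\tau=\prod_{i\ \rm flipped}J_i\ \sum_{\rm paths}\ \prod_{a=1}^{n-1}\frac1{y_a(2m_\sigma-y_a)}. \tag{14}
$$

The sum runs over the sequences of $n$ exchanges leading from $\sigma$ to $\sigma'$. The quantity $y_a$ is the sum of $2\sigma_iJ_i$ over the sites flipped in the first $a$ steps. It suffices to show that the rational function $\tau$ does not vanish identically on $\Pi$.

- For type $+$, the hyperplane is $y_n=0$, and $m_\sigma$ equals the sum over the unflipped sites. Set their couplings to zero, and take the others real and generic on $\Pi$. Every path then contributes $(-1)^{n-1}/\prod_a y_a^2$, so there is no cancellation.
- For type $-$, the hyperplane constrains only the unflipped couplings, and $2m_\sigma=y_n$. Give each flipped $J_i$ the sign of $\sigma_i$. Then $0<y_a<y_n$, and every term of the path sum is positive.

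Now let $M=0$. The basis states are $|\sigma\rangle\pm|{-\sigma}\rangle$, and these again meet at most in pairs. Choose the sign of $\sigma'$ so that $\sigma\to\sigma'$ is of type $+$. The off-diagonal entry is the sum or difference of this amplitude and the type $-$ amplitude for $\sigma\to-\sigma'$.

These amplitudes have orders $n$ and $N/2-n$ in $\varepsilon$. If the orders differ, the lower one is nonzero by the argument above. If they agree, scale to zero the couplings on the sites where $\sigma=\sigma'$. The type $-$ coefficient is homogeneous of degree two in those couplings and tends to zero. The type $+$ coefficient has a nonzero limit. The two therefore cannot cancel identically. ∎

### B. Absence of level crossings

Suppose the degenerate set of (13) contains an irreducible hypersurface $\Phi(J,\varepsilon)=0$, with $\Phi$ irreducible. The degenerate set is invariant under $J\to\lambda J$, so $\Phi$ is homogeneous in $J$.

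If its degree in $J$ is positive, then $\Phi(J,0)$ is a nonzero homogeneous polynomial of that degree. Its zeros are degeneracies of $F_z^2$, so they include a resonance hyperplane $\Pi$. Points of the hypersurface with $\varepsilon\ne0$ are dense in it, and hence accumulate at every point of $\Pi\times\{0\}$. This contradicts Lemma 3.

Any such hypersurface must therefore have constant $\Delta$. The following lemma, proved in Section S2, restricts that possibility.

**Lemma 4.** *For every complex $\Delta\notin\{0,\pm1\}$, the eigenvalues in each sector are distinct for generic $J$.*

Away from these three values, the degenerate set thus has dimension at most $N-1$ in the $(N+1)$-dimensional parameter space. Its projection onto the couplings lies in a proper algebraic subset, whose real points have measure zero. For real parameters $H$ is Hermitian, so every repeated eigenvalue is a degeneracy in our sense. This proves Theorem 2(a).

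### C. Charges with arbitrary tails

Off the degenerate set, $H$ has a cyclic vector. Any commuting operator then has a unique expansion

$$
I=\sum_{p<d}c_pH^p.
$$

If $I$ is polynomial in the parameters, Cramer's rule shows that the $c_p$ are rational functions that are regular off the degenerate set. Poles of a rational function occupy a hypersurface. The only possible poles are therefore at $\Delta=0,\pm1$.

The homogeneous components of $I$ in $J$ commute with $H$ separately. For a component of degree $r'$, uniqueness makes $c_p$ homogeneous of degree $r'-2p$. Since $c_p$ is polynomial in $J$, it vanishes when $2p>r'$. This proves (2).

Finally, a set of codimension at least two has slices of codimension at least two at all but finitely many $\Delta$. The exceptional values are algebraic, because the defining equations have rational coefficients. Repeating the argument on any other slice completes Theorem 2(b). ∎

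## V. Slow operators

Write $\|O\|^2=\langle O^\dagger O\rangle$. Since $O_{ij}$ commutes with $\mathbf S_i+\mathbf S_j$,

$$
[F_\alpha,O_{ij}]=(J_i-J_j)K_\alpha,\qquad K_\alpha=[S_i^\alpha,O_{ij}],\qquad \|K_\alpha\|^2=\tfrac23.
$$

Split $F_\alpha$ into its parts on and outside the pair $(i,j)$. Their contributions to $F_\alpha K_\alpha$ are orthogonal, which gives

$$
\|F_\alpha K_\alpha\|^2\le\frac23\left[\frac{S(S+1)}3\sum_{l\ne i,j}J_l^2+S^2(|J_i|+|J_j|)^2\right]\le\frac43S^2NJ_{\rm rms}^2.
$$

The same bound holds for $K_\alpha F_\alpha$. Summing over the three terms of $H$, we obtain

$$
\frac{\|[H,O_{ij}]\|}{S\sqrt N}\le\frac4{\sqrt3}(2+|\Delta|)J_{\rm rms}|J_i-J_j|.
$$

Theorem 3 follows from the spectral representation of the autocorrelation function and $\cos x\ge1-x^2/2$. ∎

Now order the couplings, and let $w$ be the width of their range. At most a fraction $\delta$ of the $N-1$ adjacent gaps exceed $w/[\delta(N-1)]$. For couplings of order one, there are consequently extensively many orthonormal bilinears with lifetimes at least of order $N$. Gaussian couplings cost only a factor $\sqrt{\log N}$.

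The bound is uniform in $S$, and the calculation also applies with Poisson brackets. This establishes the divergence of the decay times with $N$ that Ref. [1] inferred for classical spins.

## VI. Discussion

We have shown that $\Delta=0$ and $\Delta=1$ are the only anisotropies at which the cavity model, for large $N$ and typical couplings, has nontrivial few-body charges. In this respect spin 1/2 is no different from any other spin size. Allowing tails on all spins does not produce new charges polynomial in the model parameters, and the reported level crossings are avoided.

Several comments are in order. First, avoided crossings can be very narrow. By (14), a resonance involving $2n$ spins opens only at order $n$ in the exchange term. Such a gap can easily resemble a true crossing in a numerical spectrum.

Second, the slow operators of Theorem 3 come from the approximate exchange symmetry of spins with similar couplings. Random stray fields and non-separable interactions break this symmetry. A field proportional to $J_i^2$ respects it, and more uniform couplings strengthen it. All of these trends match the observations of Ref. [1]. This suggests that the same mechanism produces the finite-size plateaus, although (3) controls only finite times.

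Third, we have not proved that the plateaus vanish as $N\to\infty$. At finite $N$, the time average of any bilinear is exactly conserved. Our theorems exclude nontrivial few-body forms of these operators, and reduce any low-degree rational formula for them to a low-degree polynomial in $H$. They do not bound their bilinear weight. Determining that weight at large $N$ remains open, as does proving that the classical Lyapunov exponent is positive.

## Supplementary Material

### S1. Independence of the collective variables

We prove Lemma 1, starting from a classical injectivity property [15]. Let $u=\sum_{i\in G}z_i$ act by multiplication on $\mathbb C[z_i]/(z_i^2)$, with the monomials taken orthonormal. In degree $e$ one has $[u^\dagger,u]=|G|-2e$. Hence $u$ is injective in that degree when $|G|>2e$.

The same holds on $\mathcal A_G$ with $z_i=s_i^\alpha$. Extend $z_i$ to a basis of $W_i$, and fix the $j$ sites that carry other basis vectors. The remaining problem has $|G|-j$ sites and degree $e-j$, so the inequality is preserved. For $|G|\ge4k$, a graded complement $U_G$ of $u\mathcal A_G$ therefore gives $\mathcal A_G\simeq\mathbb C[u]\otimes U_G$ through degree $2k$.

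Divide $R$ into six groups $G_{\alpha b}$ of at least $4k$ sites each, with $\alpha=x,y,z$ and $b=0,1$. Taking tensor products proves the assertion of the lemma for the six forms

$$
u_{\alpha b}=\sum_{i\in G_{\alpha b}}s_i^\alpha.
$$

Bijectivity is an open condition. We may therefore add to $u_{\alpha b}$ a small nonzero multiple of $s_i^\alpha$ for every other site with label $b$. Rescaling the basis vectors $s_i^\alpha$ is an automorphism of $\mathcal A_R$, and it makes all these coefficients equal to one.

The resulting forms span the components of $\mathbf F_R$ and $\mathbf C$ at the couplings $J_i=b$. The determinants expressing bijectivity are polynomials in $J$ and are nonzero at this point. They are therefore nonzero generically. ∎

### S2. Nondegeneracy at fixed anisotropy

We prove Lemma 4 by induction on $N$ in steps of two. For $N\le2$, every sector is one-dimensional. For larger $N$, it suffices to find one choice of couplings with distinct eigenvalues.

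Scale $J_1,J_2\to\infty$ at fixed $\rho=(J_1-J_2)^2/(J_1J_2)$, and let $\mathbf F'$ be the weighted spin of the other sites. Up to a common shift, the pair has the following energies:

| Pair state | Energy divided by $J_1J_2$ |
|---|---|
| Polarized triplets $T_\pm$ | $\Delta/2$ |
| Triplet $T_0$ | $1-\Delta/2$ |
| Singlet | $-1-\Delta/2$ |

These three values are distinct because $\Delta\ne\pm1$. The pair couples to the other spins through

$$
\big[(J_1+J_2)(\mathbf S_1+\mathbf S_2)+(J_1-J_2)(\mathbf S_1-\mathbf S_2)\big]\cdot A\mathbf F'.
$$

In the $T_\pm$ block, the first-order energies are $\pm\Delta(J_1+J_2)\sum_{i>2}\sigma_iJ_i$. They are generically distinct, except for states related by a global spin flip. Such states occur together only at $M=0$, where they are separated by parity.

In the $T_0$ and singlet blocks, the first-order term vanishes. Second-order perturbation theory gives

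$$
H_T=\left(1+\frac{\rho+4}{1-\Delta}\right)F_\perp'^2+\Delta\left(1+\frac{\Delta\rho}2\right)F_z'^2,
$$

$$
H_S=\left(1-\frac\rho{1+\Delta}\right)F_\perp'^2+\Delta\left(1-\frac{\Delta\rho}2\right)F_z'^2,
$$

with corrections that vanish in the limit. Each acts in one sector of the remaining $N-2$ spins. Each is also proportional to (1), with an effective anisotropy that is a rational function of $\rho$.

For $H_S$, this anisotropy equals $\Delta$ at $\rho=0$. For $H_T$, it is nonconstant unless $\Delta^2-5\Delta+2=0$, in which case it equals the irrational number $4-9\Delta$. For generic $\rho$, both effective anisotropies therefore avoid $\{0,\pm1\}$.

By induction, $H_T$ and $H_S$ have distinct eigenvalues for generic remaining couplings. So does the full Hamiltonian in the chosen sector, once $J_1$ and $J_2$ are large enough. ∎
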